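\documentclass[reprint,aip,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\Tp}{\mathcal{T}^{+}}
\newcommand{\dS}{d\Sigma^{+}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ins}{\mathbf{i}}

\begin{document}

\title{A short proof of averaged energy-momentum conservation on Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hohmann, Pfeifer and Voicu showed that general covariance of a matter Lagrangian on a Finsler spacetime implies an averaged conservation law for its energy-momentum distribution tensor, and that this tensor has the same flux as the Noether current. We derive both statements from one application of the product rule. The flux identity needs no Finslerian connection or divergence formula. The conservation law is its infinitesimal form, rewritten by means of the geodesic equation. We use the hypotheses on which the original proof relies, and show by an example that a condition on the support of the Lagrangian alone cannot replace them.
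\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Finsler spacetime, proper time is measured by a homogeneous function of the velocity, which need not be the square root of a quadratic form. Fields then depend on a point and a direction, and their actions are integrals over the seven-dimensional bundle $PTM^{+}$ of directions. The main physical example is a kinetic gas, which can be coupled to the geometry without first being averaged over velocities \cite{HPV20}.

General covariance, however, only provides the diffeomorphisms of the four-dimensional spacetime $M$. Hohmann, Pfeifer and Voicu \cite[Theorem 31]{HPV22} proved that it has two consequences for the energy-momentum distribution tensor $\Theta$. The divergence of $\Theta$ vanishes after integration over the timelike directions at each point, and the flux of $\Theta$ equals that of the Noether current.

Their proof extends the method of \cite{GM,Voicu}. It expands the variation in the frame adapted to the nonlinear connection, splits it with the dynamical covariant derivative \cite[Lemma 28]{HPV22}, and relies on a divergence formula involving the Landsberg tensor. The conservation law comes first, and the flux identity is deduced from it. The kinetic gas had been treated in \cite{HPV20}. Villase\~nor \cite[Sec.~3]{Vil} rederived the conservation law for the Hilbert action of positive definite metrics, again using the Chern derivative and the divergence formulas. Other notions of Finslerian stress-energy are discussed in \cite{JSV}.

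\vspace{6pt}
The goal of this article is to prove the theorem without that calculus. For a vector field $\xi$ on $M$, let $\kappa(\xi)$ be the difference between $\Theta(\xi)$ and the Noether current. The product rule gives
\begin{equation*}
d\kappa(u\xi)=u\,d\kappa(\xi),\qquad u\in C^{\infty}(M).
\end{equation*}
The left side integrates to zero when $u$ has compact support, so $d\kappa(\xi)$ integrates to zero over the directions at every point. Integrated over a region of spacetime, this is the flux identity. Evaluated on a coordinate vector field, it is the conservation law. Geometry is needed only to recognize the latter, and the geodesic equation supplies it.

The tools are classical. Testing with compactly supported symmetries is the idea of Noether's second theorem \cite{Noether}. Reading off a current from the derivative of a position dependent parameter goes back to Gell-Mann and L\'evy \cite{GL}, and vector fields $u\xi$ are used for Finslerian point particles in \cite{ML}. The proof of Liouville's theorem from the Hilbert form is standard in kinetic theory \cite{SZ,HPV20}. Our contribution is the shorter route to the theorem, together with an example showing that its printed support hypothesis must be read in the way its original proof uses it.

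\vspace{6pt}
The article is arranged as follows. Section \ref{sec:geo} fixes the notation and proves Liouville's theorem. Section \ref{sec:fields} defines the fields, the tensor $\Theta$ and the Noether current. Section \ref{sec:em} contains the theorem and its proof, the Lorentzian case, and the example.

\section{Finsler spacetimes and their geodesic flow}\label{sec:geo}

\subsection{Timelike directions}

Let $M$ be an oriented $4$-manifold. Positively oriented charts of $M$ induce coordinates $(x^{i},\dot x^{i})$ on $TM$, and the subscripts ${}_{,i}$ and ${}_{\cdot i}$ stand for $\partial_i=\partial/\partial x^{i}$ and $\dot\partial_i=\partial/\partial\dot x^{i}$. The rays in the slit tangent bundle $\mathring{TM}$ form the bundle $\pi:PTM^{+}\to M$, whose fibers are spheres. We write objects on $PTM^{+}$ as $0$-homogeneous expressions in $(x,\dot x)$.

From the definition of a Finsler spacetime $(M,L)$ in \cite{HPV22} we need only the following. On an open conic set $\mathcal{T}\subset\mathring{TM}$, the future timelike vectors, the function $L=F^{2}$ is smooth, positive and $2$-homogeneous, and $g_{ij}=\frac12L_{\cdot i\cdot j}$ is nondegenerate. We put
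\begin{equation*}
l^{i}=\dot x^{i}/F,\qquad l_{i}=g_{ij}l^{j}=F_{\cdot i}.
\end{equation*}
The image of $\mathcal{T}$ in $PTM^{+}$ is $\Tp$. Its part over a point $x$ is $\Tp_{x}$, and its part over a set $D\subset M$ is $\Tp(D)$.

\begin{definition}[Timelike support]
A function or form on $\Tp$ has timelike support if it vanishes outside a closed subset of $PTM^{+}$ that is contained in $\Tp$.
\end{definition}

Such a form extends by zero to a smooth form on $PTM^{+}$, and its support over any compact set $D\subset M$ is compact. In Stokes' theorem for $\Tp(D)$, only the part of the boundary lying over $\partial D$ contributes.

\subsection{Geodesic flow and volume form}

Let $\ell$ be the vector field on $\Tp$ whose integral curves are the lifts of geodesics parametrized by arc length; it is the geodesic spray divided by $F$. Geodesics solve the Euler-Lagrange equations $\frac{d}{ds}F_{\cdot i}=F_{,i}$ of the length functional. Hence
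\begin{equation}\label{eq:geod}
\ell(x^{i})=l^{i},\qquad \ell(l_{i})=F_{,i}/F .
\end{equation}
The Hilbert form is $\omega=l_{i}dx^{i}$. The canonical volume form, which orients $\Tp$, is
\begin{equation*}
\dS=c\,\omega\wedge(d\omega)^{3},
\end{equation*}
where the value of the nonzero constant $c$ will play no role. In a chart we write $\dS=d^{4}x\wedge d\Sigma^{+}_{x}$ and
\begin{equation*}
\overline{f}(x)=\int_{\Tp_{x}}f\,d\Sigma^{+}_{x}.
\end{equation*}
If $f$ is smooth and has timelike support, then $\overline f$ is smooth. As for any vector field and any form of top degree,
\begin{equation}\label{eq:wedge}
df\wedge\ins_{\ell}\dS=\ell(f)\,\dS .
\end{equation}

\begin{lemma}[Liouville's theorem]\label{lem:liou}
For every smooth function $f$ on $\Tp$, $\;d(f\,\ins_{\ell}\dS)=\ell(f)\,\dS$.
\end{lemma}

\begin{proof}
Euler's identity for homogeneous functions gives $\omega(\ell)=1$ and $l^{i}dl_{i}=F^{-1}F_{,i}\,dx^{i}$. By \eqref{eq:geod}, $\ins_{\ell}d\omega=\ell(l_{i})\,dx^{i}-l^{i}dl_{i}=0$. Therefore $\ins_{\ell}\dS=c\,(d\omega)^{3}$ is closed, and \eqref{eq:wedge} gives the claim.
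\end{proof}

\section{Homogeneous fields and natural Lagrangians}\label{sec:fields}

\subsection{Fields as sections}

Homogeneous fields are sections of bundles over $PTM^{+}$ \cite[Theorem 24]{HPV22}. For completeness we prove this by the standard device of a global slice, which makes the quotient manifold theorem unnecessary.

\begin{proposition}
Let $\mathring{Y}\to\mathring{TM}$ be a fiber bundle with fiber $Z$. Suppose that $\mathbb{R}^{*}_{+}$ acts smoothly on it by bundle automorphisms $H_{\alpha}$ covering $\dot x\mapsto\alpha\dot x$. Then the orbit space is a fiber bundle over $PTM^{+}$ with fiber $Z$. Its local sections correspond bijectively to the equivariant, that is homogeneous, sections of $\mathring{Y}$ over open conic sets.
\end{proposition}

\begin{proof}
Choose a Riemannian metric on $M$. Its unit sphere bundle $SM$ meets each ray once, so $SM\cong PTM^{+}$. The map $\mathbb{R}^{*}_{+}\times\mathring{Y}|_{SM}\to\mathring{Y}$, $(\alpha,y)\mapsto H_{\alpha}y$, has the smooth inverse $y\mapsto(|\dot x|,H_{1/|\dot x|}y)$, where $\dot x$ is the base point of $y$. The orbit space is thus the restricted bundle $\mathring{Y}|_{SM}$. Restriction to $SM$ and equivariant extension are inverse operations on sections.
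\end{proof}

\vspace{6pt}
In particular, $L$ is a section of a line bundle $Y_{g}$ over $PTM^{+}$. The matter fields $\gamma_{m}$, with fiber coordinates $y^{\sigma}$, are sections of a bundle $Y_{m}$ over $PTM^{+}$ that is natural over $M$. We put $Y=Y_{g}\times_{PTM^{+}}Y_{m}$. Every vector field $\xi$ on $M$ has a canonical lift to $Y$, which depends locally on $\xi$ and covers the complete lift
\begin{equation*}
\xi^{c}=\xi^{i}\partial_{i}+\dot x^{j}\xi^{i}{}_{,j}\,\dot\partial_{i}.
\end{equation*}
A Lagrangian $\lambda_{m}$ of order $r$ is a horizontal $7$-form on $J^{r}Y$. It is \emph{natural}, or generally covariant, if it is invariant under the prolongations of all canonical lifts.

\subsection{First variation and the energy-momentum distribution tensor}

Fix a section $\gamma=(L,\gamma_{m})$ defined over $\Tp$. From now on all objects are evaluated along $\gamma$, so they are ordinary functions and forms on $\Tp$.

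The objects in the theorem are defined by the first variation formula, which is integration by parts for an arbitrary Lagrangian \cite[Ch.~4]{Krupka}. If the flow of a projectable vector field $\Xi$ on $Y$ deforms $\gamma$ by $(\delta L,\delta y^{\sigma})$, then
\begin{equation}\label{eq:var}
J^{r}\gamma^{*}\mathfrak{L}_{J^{r}\Xi}\lambda_{m}
=\Big(-\T\,\frac{\delta L}{2L}+E_{\sigma}\,\delta y^{\sigma}\Big)\dS-d\J^{\Xi}.
\end{equation}
The function $\T$ is the \emph{energy-momentum scalar}, and $E_{\sigma}=0$ are the matter field equations. The $6$-form $\J^{\Xi}$ is the \emph{Noether current}; it depends linearly on $\Xi$ and finitely many of its derivatives. When $\Xi$ is the canonical lift of $\xi$ we write $\J^{\xi}$. This form vanishes over any open set on which $\xi$ vanishes.

For the canonical lift, $\delta L=-\xi^{c}L=-2F\,\xi^{c}F$. If $\lambda_{m}$ is natural and $E_{\sigma}=0$, formula \eqref{eq:var} therefore reads
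\begin{equation}\label{eq:start}
d\J^{\xi}=\T\,\frac{\xi^{c}F}{F}\,\dS .
\end{equation}

\begin{definition}[Energy-momentum distribution tensor \cite{HPV22}]
We set
\begin{equation*}
\Theta^{j}{}_{i}=\T\,l^{j}l_{i},\qquad \Theta(\xi)=\T\,l_{i}\xi^{i}\;\ins_{\ell}\dS .
\end{equation*}
\end{definition}

\textbf{Note.} The conservation law is stated in \cite{HPV22} with the horizontal Chern-Rund derivative ${}_{|j}$. The tensors $l^{j}$ and $l_{i}$ are parallel for this derivative, and $l^{j}f_{|j}=\ell(f)$ on functions \cite[Ch.~2]{BCS}. So the divergence in question is
\begin{equation}\label{eq:div}
\Theta^{j}{}_{i|j}=l_{i}\,\ell(\T).
\end{equation}
A connection appears in this article only to explain this notation.

\section{Energy-momentum conservation}\label{sec:em}

\subsection{Averaged conservation law and Noether flux}

The statement of \cite[Theorem 31]{HPV22} asks that the Lagrangian along $\gamma$ be supported in $\Tp$. Its proof is carried out on shell for $\gamma_{m}$, and uses the support assumption in the following form:
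\begin{equation}\label{eq:S}
\kappa(\xi):=\Theta(\xi)-\J^{\xi}\quad\text{has timelike support for every vector field $\xi$ on $M$.}\tag{S}
\end{equation}
We assume exactly this. Section \ref{sec:supp} relates \eqref{eq:S} to the support of the Lagrangian, and shows that the theorem would be false under the literal reading.

\begin{theorem}\label{thm:main}
Let $\lambda_{m}$ be a natural Lagrangian on $Y$. Let $\gamma=(L,\gamma_{m})$ satisfy the matter field equations and \eqref{eq:S}. Then:
\begin{enumerate}
\item \textbf{Averaged conservation.} For every $x\in M$, in every chart around $x$,
\begin{equation}\label{eq:law}
\int_{\Tp_{x}}\Theta^{j}{}_{i|j}\,d\Sigma^{+}_{x}=0 .
\end{equation}
\item \textbf{Equality of fluxes.} For every vector field $\xi$ on $M$ and every compact $4$-dimensional submanifold with boundary $D\subset M$,
\begin{equation}\label{eq:flux}
\int_{\partial\Tp(D)}\big(\Theta(\xi)-\J^{\xi}\big)=0 .
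\end{equation}
Thus $\Theta(\xi)$ and $\J^{\xi}$ have the same flux whenever either flux is defined.
\end{enumerate}
\end{theorem}

\begin{proof}
For $u\in C^{\infty}(M)$, the product rule gives $(u\xi)^{c}F=u\,\xi^{c}F+\dot x^{j}u_{,j}\,l_{i}\xi^{i}$. Insert this in \eqref{eq:start}, and use \eqref{eq:wedge} with $\ell(u)=l^{j}u_{,j}$:
\begin{equation*}
d\J^{u\xi}=u\,d\J^{\xi}+du\wedge\Theta(\xi).
\end{equation*}
Since $\Theta(u\xi)=u\,\Theta(\xi)$, the form $d\Theta$ obeys the same rule. The terms with $du$ cancel in the difference, so
\begin{equation*}
d\kappa(u\xi)=u\,d\kappa(\xi).
\end{equation*}
If $u$ has compact support, so does $\kappa(u\xi)$, by \eqref{eq:S}. Stokes' theorem then gives $\int_{\Tp}u\,d\kappa(\xi)=0$. Write $d\kappa(\xi)=b_{\xi}\,\dS$. For $u$ supported in a chart we have found $\int u\,\overline{b_{\xi}}\,d^{4}x=0$, and $u$ is arbitrary. Hence
\begin{equation}\label{eq:key}
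\overline{b_{\xi}}(x)=0\qquad\text{for all $x$ and $\xi$.}
\end{equation}
Both assertions are forms of \eqref{eq:key}.
\begin{enumerate}
\item Take $\xi=\partial_{i}$ near $x$. There, Lemma \ref{lem:liou}, \eqref{eq:geod} and \eqref{eq:div} give
\begin{equation}\label{eq:transl}
d\Theta(\partial_{i})=\ell(\T\,l_{i})\,\dS=\big(\Theta^{j}{}_{i|j}+\T\,F_{,i}/F\big)\,\dS .
\end{equation}
By \eqref{eq:start}, the last term is $d\J^{\xi}$. So $b_{\xi}=\Theta^{j}{}_{i|j}$ near $x$, and \eqref{eq:key} is \eqref{eq:law}.
\item By Stokes' theorem, the left side of \eqref{eq:flux} equals $\int_{\Tp(D)}b_{\xi}\,\dS$. This vanishes by Fubini's theorem and \eqref{eq:key}.
\end{enumerate}
\end{proof}

\begin{remark}
The proofs of \eqref{eq:key} and of part 2 use only that $\dS$ is a volume form and that $\ell(x^{i})=l^{i}$. They need neither part 1 nor Lemma \ref{lem:liou}. Dimension and signature play no role anywhere. For a positive definite metric one may take $\Tp=PTM^{+}$, and \eqref{eq:S} holds automatically.
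\end{remark}

\subsection{The law on spacetime}

The averages $\overline{\Theta^{j}{}_{i}}$ form the energy-momentum density on $M$. In terms of this density, \eqref{eq:law} can be written without a connection.

\begin{proposition}\label{prop:dens}
If $\T$ has timelike support, then
\begin{equation}\label{eq:dens}
\overline{\Theta^{j}{}_{i|j}}=\partial_{j}\overline{\Theta^{j}{}_{i}}-\overline{\T\,F_{,i}/F}.
\end{equation}
\end{proposition}

\begin{proof}
Identity \eqref{eq:transl} uses neither the field equations nor \eqref{eq:S}. Multiply it by a function $u(x)$ with compact support in the chart, and integrate. By Stokes' theorem and \eqref{eq:wedge}, the left side becomes
\begin{equation*}
-\int du\wedge\Theta(\partial_{i})=-\int u_{,j}\,\overline{\Theta^{j}{}_{i}}\,d^{4}x=\int u\,\partial_{j}\overline{\Theta^{j}{}_{i}}\,d^{4}x .
\end{equation*}
Since $u$ is arbitrary, \eqref{eq:dens} follows.
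\end{proof}

\vspace{6pt}
\noindent\textbf{Lorentzian metrics.}

Let $L=a_{jk}(x)\dot x^{j}\dot x^{k}$, and define the symmetric tensor $T^{jk}=|\det a|^{-1/2}\,\overline{\T\,l^{j}l^{k}}$. Here $F_{,i}/F=\frac12a_{jk,i}\,l^{j}l^{k}$, so the right side of \eqref{eq:dens} is
\begin{equation*}
\partial_{j}\big(\sqrt{|\det a|}\,T^{j}{}_{i}\big)-\tfrac12\sqrt{|\det a|}\;a_{jk,i}\,T^{jk}=\sqrt{|\det a|}\;T^{j}{}_{i;j},
\end{equation*}
where the semicolon is the Levi-Civita derivative. The averaged law \eqref{eq:law} is therefore equivalent to $T^{j}{}_{i;j}=0$.

\subsection{The support hypothesis}\label{sec:supp}

Integration by parts builds $\T$ and $\J^{\xi}$ linearly from the Lagrange density, its first partial derivatives in the jet coordinates, and total derivatives of these. With this choice of current, \eqref{eq:S} holds whenever the Lagrange density \emph{and its first partial derivatives}, evaluated along $\gamma$, have timelike support.

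For a nonnegative Lagrange density every zero is a critical point, so the hypothesis printed in \cite{HPV22} implies \eqref{eq:S}. In general it does not, because a Lagrangian can vanish on shell while its variation does not.

\vspace{6pt}
\noindent\textbf{Example: a Lagrangian with empty support for which \eqref{eq:law} fails.}

Let the matter field $A$ be a vector field tangent to the fibers of $\pi$. Such fields are the sections of a bundle that is natural over $M$. Put
\begin{equation*}
\lambda_{m}=A\big(\log\sqrt{|\det g|}\big)\,\dS .
\end{equation*}
A change of chart adds to the logarithm a function of $x$, which $A$ annihilates. Hence $\lambda_{m}$ is natural. The matter field equation says that $\det g$ does not depend on the direction. Take Minkowski spacetime, $L=\eta_{ij}\dot x^{i}\dot x^{j}$. Then every $A$ is a solution, and $\lambda_{m}$ vanishes identically along $(L,A)$.

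Choose a smooth function $f$ with timelike support such that $\overline f$ is not constant. The functions $v^{a}=l^{a}$, $a=1,2,3$, identify $\Tp$ with $\mathbb{R}^{4}\times\mathbb{R}^{3}$, and $\dS=\rho\,d^{4}x\wedge d^{3}v$ with $\rho$ nowhere zero. Define $A$ on $\Tp$ by
\begin{equation*}
A=\frac1\rho\Big(\int_{0}^{v^{1}}\rho f\,dv^{1}\Big)\frac{\partial}{\partial v^{1}},
\qquad\text{so that}\qquad d\,\ins_{A}\dS=f\,\dS .
\end{equation*}
A variation $\delta L=2Lq$, with $q$ a function on $\Tp$, changes $\log\sqrt{|\det g|}$ by $Pq:=\frac12\eta^{ij}(Lq)_{\cdot i\cdot j}$. It changes the Lagrangian by
\begin{equation*}
A(Pq)\,\dS=d\big(Pq\;\ins_{A}\dS\big)-f\,Pq\,\dS .
\end{equation*}
Comparison with \eqref{eq:var} gives $\T=P^{*}f$, where $P^{*}$ is the formal adjoint of the differential operator $P$ with respect to $\dS$. In particular, $\T$ has timelike support.

Now take $q=k_{ij}(x)\,l^{i}l^{j}$, with $k_{ij}$ symmetric and compactly supported on $M$. Then $Pq=\eta^{ij}k_{ij}$, and the identity $\int\T q\,\dS=\int f\,Pq\,\dS$ yields $\overline{\T\,l^{i}l^{j}}=\overline f\,\eta^{ij}$. Since $F_{,i}=0$, Proposition \ref{prop:dens} gives
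\begin{equation*}
\int_{\Tp_{x}}\Theta^{j}{}_{i|j}\,d\Sigma^{+}_{x}=\partial_{i}\overline f ,
\end{equation*}
which is not identically zero. Condition \eqref{eq:S} fails here because the Noether current contains a multiple of $\ins_{A}\dS$, and $A$ carries the flux $\overline f$ out to the light cone.

\section{Summary and Outlook}

The forms $d\Theta(\xi)$ and $d\J^{\xi}$ obey the same product rule in $\xi$. Their difference is therefore both exact and linear over the functions on spacetime, which forces its average over directions to vanish. This gives the flux identity directly, and the conservation law through the geodesic equation. The law is an averaged one because the test function $u$ cannot depend on the direction.

Condition \eqref{eq:S} served only to justify integration and Stokes' theorem. It would be useful to replace it by decay conditions that cover thermal gases, whose velocities are not bounded away from the light cone. The example shows that such conditions must control the Noether current as well as the energy-momentum scalar.

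\begin{thebibliography}{99}

\bibitem{HPV20} M.~Hohmann, C.~Pfeifer and N.~Voicu, \emph{Relativistic kinetic gases as direct sources of gravity}, Phys. Rev. D \textbf{101}, 024062 (2020), arXiv:1910.14044.

\bibitem{HPV22} M.~Hohmann, C.~Pfeifer and N.~Voicu, \emph{Mathematical foundations for field theories on Finsler spacetimes}, J. Math. Phys. \textbf{63}, 032503 (2022), arXiv:2106.14965.

\bibitem{GM} M.~J.~Gotay and J.~E.~Marsden, \emph{Stress-energy-momentum tensors and the Belinfante-Rosenfeld formula}, Contemp. Math. \textbf{132}, 367--392 (1992).

\bibitem{Voicu} N.~Voicu, \emph{Energy-momentum tensors in classical field theories -- a modern perspective}, Int. J. Geom. Methods Mod. Phys. \textbf{13}, 1640001 (2016).

\bibitem{Vil} F.~F.~Villase\~nor, \emph{Schur theorem for the Ricci curvature of any weakly Landsberg Finsler metric}, arXiv:2304.08933.

\bibitem{JSV} M.~\'A.~Javaloyes, M.~S\'anchez and F.~F.~Villase\~nor, \emph{On the significance of the stress-energy tensor in Finsler spacetimes}, Universe \textbf{8}, 93 (2022), arXiv:2202.10801.

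\bibitem{Noether} E.~Noether, \emph{Invariante Variationsprobleme}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl., 235--257 (1918).

\bibitem{GL} M.~Gell-Mann and M.~L\'evy, \emph{The axial vector current in beta decay}, Nuovo Cimento \textbf{16}, 705--726 (1960).

\bibitem{ML} L.~Marsot and Y.~Liu, \emph{Equations of motion for dynamical systems with angular momentum on Finsler geometries}, arXiv:2504.18499.

\bibitem{SZ} O.~Sarbach and T.~Zannias, \emph{The geometry of the tangent bundle and the relativistic kinetic theory of gases}, Class. Quantum Grav. \textbf{31}, 085013 (2014), arXiv:1309.2036.

\bibitem{Krupka} D.~Krupka, \emph{Introduction to Global Variational Geometry} (Atlantis Press, 2015).

\bibitem{BCS} D.~Bao, S.-S.~Chern and Z.~Shen, \emph{An Introduction to Riemann-Finsler Geometry} (Springer, 2000).

\end{thebibliography}

\end{document}
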